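\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\Et{\mathbb{E}_t}
\newcommand\Vart{\operatorname{Var}_t}
\newcommand\Covt{\operatorname{Cov}_t}
\newcommand\D{\mathcal{D}}
\newcommand\ic{\mathbf{i}}
\newcommand\ind{\mathbf{1}}
\newcommand\pl{\mathrm{Pl}_n}
\newcommand\plt{\mathrm{pl}_t}
\newcommand\Std{\mathrm{Std}}
\newcommand\core{\overline{\lambda}}
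\DeclareMathOperator\tr{tr}

\title{Core size under the Plancherel measure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Rostam: under the Poissonised Plancherel measure, the rescaled size of the $e$-core converges in distribution to a sum of $e-1$ independent Gamma variables with explicit parameters. The parameters come from one change of orthonormal basis, and the underlying central limit theorem comes from a bound on the Durfee square. We need no asymptotic expansion of a special function and no limit theorem for point processes. The method also gives the theorem for the non-Poissonised Plancherel measure.
\end{abstract}

\section{Introduction}

The irreducible representation of the symmetric group $\mathfrak{S}_n$ attached to a partition $\lambda$ of $n$ has dimension $\#\Std(\lambda)$, the number of standard Young tableaux of shape $\lambda$. Its share of the regular representation is the \emph{Plancherel measure} $\pl(\lambda) \coloneqq \#\Std(\lambda)^2/n!$. If the size $|\lambda|$ is first drawn from the Poisson distribution of mean $t>0$, one obtains the \emph{Poissonised} Plancherel measure
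\[
\plt(\lambda) \coloneqq \exp(-t)\, t^{|\lambda|}\left(\frac{\#\Std(\lambda)}{|\lambda|!}\right)^2 .
\]
Borodin--Okounkov--Olshanski~\cite{boo} and Johansson~\cite{johansson} found that this randomisation turns the \emph{descent set} $\D(\lambda) \coloneqq \{\lambda_a-a : a\geq 1\}$ into a determinantal point process.

Fix an integer $e\geq 2$. The \emph{$e$-core} $\core$ is what remains of $\lambda$ once as many $e$-rim hooks as possible have been removed. For a uniform partition of $n$, Lulov--Pittel~\cite{lulov-pittel} and Ayyer--Sinha~\cite{ayyer-sinha} showed that $|\core|/\sqrt n$ has a Gamma limit law. The Plancherel case is the main theorem of Rostam~\cite{rostam}. We write $\Gamma(k,\vartheta)$ for the Gamma distribution with shape $k$ and scale $\vartheta$.

\begin{theoremintro}[Rostam]
\label{theorem:main}
Under $\plt$, as $t\to+\infty$, the variable $\frac{\pi}{4\sqrt t}|\core|$ converges in distribution and in moments to a sum of $e-1$ independent variables with laws $\Gamma\bigl(\frac12,\sin\frac{k\pi}{e}\bigr)$, for $1\leq k\leq e-1$.
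\end{theoremintro}

The only earlier proof that we know of is the one in~\cite{rostam}. It writes $|\core|$ as a quadratic polynomial in variables $x_0,\dots,x_{e-1}$ that count the descents in each residue class. Most of the effort goes into the covariances of the $x_i$. These are differentiated and turned into oscillatory integrals involving a conditionally convergent series, which are estimated with the asymptotics of Bessel and Struve functions. The Costin--Lebowitz--Soshnikov theorem~\cite{costin-lebowitz,soshnikov} is then applied to truncated variables, and the limit covariance matrix is diagonalised with a contour integral.

We keep Rostam's starting point, namely the variables $x_i$ and the determinantal structure, and replace the rest by two observations. They concern the sum $S_f$ of an $e$-periodic function $f$ over the descent set.
\begin{itemize}
\item The variance of $S_f$ is a squared Hilbert--Schmidt norm, so it can be computed in any orthonormal basis. In an eigenbasis of the correlation kernel, the Fourier modes of $f$ separate up to a bounded error. The parameter $\sin\frac{k\pi}{e}$ appears at once, as half the amplitude of $\sin\bigl(\theta+\frac{2k\pi}{e}\bigr)-\sin\theta$.
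\item The Durfee square gives $S_f=O(\sqrt{|\lambda|})$ for every partition. As the Laplace transform of $S_f$ has no zero in a fixed disc, this alone forces all the cumulants of $S_f$ to be $O(\sqrt t)$, which gives the Gaussian limit.
\end{itemize}
We also include a proof of the determinantal structure. As a result, beyond standard analysis, probability and linear algebra, we quote only two textbook facts: the effect of removing a rim hook on $\D(\lambda)$, and the determinantal formula for $\#\Std(\lambda)$.

The tools have a history. Our description of the kernel is the one behind Okounkov's infinite wedge formalism~\cite{okounkov}, in which sums of exponentials over $\D(\lambda)$ were studied by Okounkov--Pandharipande~\cite{op}. Identity~\eqref{equation:graf} is a case of Graf's addition formula, and the arcsine law in the proof of Lemma~\ref{lemma:arcsine} is known from quantum walks~\cite{konno}. The use of a zero-free disc to prove a central limit theorem goes back to Iagolnitzer--Souillard~\cite{is}; see also~\cite{bryc,lprs}, and~\cite{dgtt} for determinantal processes.

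The case of a fixed size is left open in~\cite{rostam}, where it is supported by simulations. It follows from our variance formula with one more page of work.

\begin{theoremintro}
\label{theorem:fixed}
Under $\pl$, as $n\to+\infty$, the variable $\frac{\pi}{4\sqrt n}|\core|$ converges in distribution to the same limit as in Theorem~\ref{theorem:main}.
\end{theoremintro}

The paper is organised as follows. Section~\ref{section:setting} introduces the statistics $S_f$ and the kernel, and Section~\ref{section:cores} relates them to the core. Section~\ref{section:cumulants} estimates the cumulants of $S_f$, and Section~\ref{section:size} deduces Theorem~\ref{theorem:main}. Section~\ref{section:fixed} is needed only for Theorem~\ref{theorem:fixed}. The determinantal structure is proved in Appendix~\ref{section:appendix}.

\section{Setting}
\label{section:setting}

We write $\ic$ for the imaginary unit and put $s\coloneqq\sqrt t$. The symbols $\Et$, $\Vart$ and $\Covt$ refer to $\plt$. For a complex variable $Y$ we set $\Vart Y\coloneqq\Et|Y-\Et Y|^2$.

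\subsection{Partitions}

A partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ is padded with infinitely many zeros. For $m\in\Z$ let $\xi_m\coloneqq\ind_{m\in\D(\lambda)}-\ind_{m<0}$. For any $f:\Z\to\CC$, define the finite sum
\[
S_f=S_f(\lambda)\coloneqq\sum_{m\in\Z}f(m)\xi_m=\sum_{a\geq1}\bigl[f(\lambda_a-a)-f(-a)\bigr].
\]
Taking $f(m)=1$ and $f(m)=m$ gives
\begin{equation}
\label{equation:sums}
\sum_m\xi_m=0,\qquad\sum_m m\,\xi_m=|\lambda|.
\end{equation}
Suppose that $\D(\lambda)$ has $p$ non-negative elements. By~\eqref{equation:sums} it misses exactly $p$ negative integers. Moreover the first $p$ parts of $\lambda$ are at least $p$, so the diagram of $\lambda$ contains a $p\times p$ square, the \emph{Durfee square}. Hence
\begin{equation}
\label{equation:durfee}
\sum_m|\xi_m|=2p\leq2\sqrt{|\lambda|}.
\end{equation}
Since $|\lambda|$ is a Poisson variable, this bound justifies exchanging $\Et$ with the sums over $\Z$ below.

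\subsection{Plancherel measure}

\paragraph{Bessel coefficients}
We identify $\ell^2(\Z)$ with $L^2\bigl([0,2\pi],\frac{d\theta}{2\pi}\bigr)$ by Fourier series. For $\rho\in\R$, define the real numbers $J_d(\rho)$ by
\[
\exp(\ic\rho\sin\theta)=\sum_{d\in\Z}J_d(\rho)\exp(\ic d\theta).
\]
The left-hand side has modulus $1$. By Parseval's identity there is therefore an integer-valued random variable $X_\rho$ with $\mathbb{P}(X_\rho=d)=J_d(\rho)^2$.

\begin{lemma}
\label{lemma:arcsine}
We have $\E X_\rho^2=\rho^2/2$, and $V(\rho)\coloneqq\sum_{d\geq1}dJ_d(\rho)^2\sim\rho/\pi$ as $\rho\to+\infty$.
\end{lemma}

\begin{proof}
The first claim is Parseval's identity for the derivative of $\exp(\ic\rho\sin\theta)$. For $y\in\R$, Parseval's identity also gives
\[
\E\exp\Bigl(\frac{\ic yX_\rho}{\rho}\Bigr)
=\int_0^{2\pi}\exp\Bigl(\ic\rho\bigl[\sin(\theta+\tfrac y\rho)-\sin\theta\bigr]\Bigr)\frac{d\theta}{2\pi}
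\xrightarrow{\rho\to+\infty}\int_0^{2\pi}\exp(\ic y\cos\theta)\frac{d\theta}{2\pi}.
\]
So $X_\rho/\rho$ converges in distribution to $\cos\Theta$, with $\Theta$ uniform on $[0,2\pi]$. As it is bounded in $L^2$, we get $V(\rho)/\rho=\E\max(X_\rho/\rho,0)\to\E\max(\cos\Theta,0)=1/\pi$.
\end{proof}

\paragraph{Discrete Bessel kernel}
Multiplying the Fourier basis by a function of modulus $1$ gives another orthonormal basis of $\ell^2(\Z)$:
\[
v_a\coloneqq\exp(\ic a\theta+2\ic s\sin\theta),\qquad a\in\Z.
\]
As a sequence, $v_a$ is real, with $m$-th term $J_{m-a}(2s)$. Let $K$ be the orthogonal projection onto the closed span of $\{v_a:a<0\}$. Its matrix is the discrete Bessel kernel
\begin{equation}
\label{equation:kernel}
K(m,l)=\sum_{a<0}J_{m-a}(2s)J_{l-a}(2s).
\end{equation}
Bounded functions on $\Z$ act on $\ell^2(\Z)$ by multiplication. The following theorem is proved in Appendix~\ref{section:appendix}.

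\begin{theorem}[\cite{boo,johansson}]
\label{theorem:det}
If $h:\Z\to\CC$ vanishes outside a finite set $I$, then
\[
\Et\prod_{m\in\D(\lambda)}\bigl(1+h(m)\bigr)=\det(1+hK),
\]
where the determinant is taken over the rows and columns in $I$.
\end{theorem}

Taking $I=\{m,l\}$ and comparing coefficients, we obtain
\begin{equation}
\label{equation:correlations}
\Et\xi_m=K(m,m)-\ind_{m<0},\qquad\Covt(\xi_m,\xi_l)=\ind_{m=l}K(m,m)-K(m,l)^2.
\end{equation}

\section{Cores}
\label{section:cores}

For $0\leq i<e$ let $x_i\coloneqq\sum_{m\in i+e\Z}\xi_m$, and let $x\coloneqq(x_0,\dots,x_{e-1})$. These are the variables of~\cite{rostam}. Their linear combinations are exactly the statistics $S_f=\sum_if(i)x_i$ with $f$ an $e$-periodic function. The next formula is classical~\cite{gks}.

\begin{lemma}
\label{lemma:core}
We have $|\core|=\frac e2\lVert x\rVert^2+\sum_{i=0}^{e-1}i\,x_i$.
\end{lemma}

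\begin{proof}
Removing an $e$-rim hook is the same as replacing an element $m\in\D(\lambda)$ by $m-e\notin\D(\lambda)$; see~\cite[\textsection2.7]{james-kerber}. Such a move preserves $x$, and no move is possible from $\core$. Hence $\D(\core)\cap(i+e\Z)=\{i+ek:k<x_i\}$. By~\eqref{equation:sums} we have $|\core|=\sum_i\bigl[i\,x_i+\frac e2x_i(x_i-1)\bigr]$ and $\sum_ix_i=0$.
\end{proof}

\section{Cumulant calculations}
\label{section:cumulants}

Fix an $e$-periodic function $f:\Z\to\R$. With $\chi_\alpha(m)\coloneqq\exp(\ic m\alpha)$, write
\[
f=\sum_{k=0}^{e-1}\hat f_k\,\chi_{2k\pi/e},\qquad
\sigma^2(f)\coloneqq\frac4\pi\sum_{k=1}^{e-1}|\hat f_k|^2\sin\frac{k\pi}{e}.
\]

\subsection{Expectation}

\begin{proposition}
\label{proposition:mean}
The expectation $\Et S_f$ is bounded in $t$.
\end{proposition}

\begin{proof}
By~\eqref{equation:sums} we may subtract a constant from $f$, so assume that $f$ sums to zero over a period. By~\eqref{equation:kernel} we have $K(m,m)=\mathbb{P}(X_{2s}>m)$. Since $X_{2s}$ is integrable, \eqref{equation:correlations} gives
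\[
\Et S_f=\E\sum_mf(m)\bigl(\ind_{m<X_{2s}}-\ind_{m<0}\bigr).
\]
Up to sign, the inner sum is the sum of $f$ over an interval, so its modulus is at most $e\max|f|$.
\end{proof}

\subsection{Variance}

\begin{lemma}
\label{lemma:variance}
For any bounded $g:\Z\to\CC$ we have
\[
\Vart S_g=\frac12\sum_{m,l}|g(m)-g(l)|^2K(m,l)^2=\sum_{d\geq1}\ \sum_{b=-d}^{-1}\bigl|\langle gv_b,v_{b+d}\rangle\bigr|^2.
\]
\end{lemma}

\begin{proof}
The symmetric matrix $\Covt(\xi_m,\xi_l)$ is absolutely summable by~\eqref{equation:durfee}, and its rows sum to zero by~\eqref{equation:sums}. Thus $\Vart S_g=-\frac12\sum_{m,l}|g(m)-g(l)|^2\Covt(\xi_m,\xi_l)$, and~\eqref{equation:correlations} gives the first equality.

That equality says that $2\Vart S_g$ is the squared Hilbert--Schmidt norm of $gK-Kg$. In the basis $(v_a)$, this operator has entries $(\ind_{b<0}-\ind_{a<0})\langle gv_b,v_a\rangle$. The product $\langle gv_b,v_a\rangle$ is symmetric in $a$ and $b$, because these sequences are real. Hence $\Vart S_g=\sum_{b<0\leq a}|\langle gv_b,v_a\rangle|^2$, and we put $a=b+d$.
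\end{proof}

\begin{proposition}
\label{proposition:variance}
We have $t^{-1/2}\Vart S_f\to\sigma^2(f)$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Multiplication of a sequence by $\chi_\alpha$ is the translation $\theta\mapsto\theta+\alpha$ of its Fourier series. Since $\sin(\theta+\alpha)-\sin\theta=2\sin\frac\alpha2\,\sin\bigl(\theta+\frac{\alpha+\pi}{2}\bigr)$, we find
\begin{equation}
\label{equation:graf}
\begin{split}
\langle\chi_\alpha v_b,v_{b+d}\rangle
&=\chi_\alpha(b)\int_0^{2\pi}\exp\Bigl(2\ic s\bigl[\sin(\theta+\alpha)-\sin\theta\bigr]-\ic d\theta\Bigr)\frac{d\theta}{2\pi}\\
&=\chi_\alpha(b)\exp\bigl(\ic d\tfrac{\alpha+\pi}{2}\bigr)J_d\bigl(4s\sin\tfrac\alpha2\bigr).
\end{split}
\end{equation}
This depends on $b$ only through the factor $\chi_\alpha(b)$. So, for fixed $d$, the non-negative function $b\mapsto|\langle fv_b,v_{b+d}\rangle|^2$ is $e$-periodic. By orthogonality of the characters of $\Z/e\Z$, its mean over a period is
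\[
\mu_d\coloneqq\sum_{k=0}^{e-1}|\hat f_k|^2J_d\bigl(4s\sin\tfrac{k\pi}{e}\bigr)^2.
\]
Its sum over $d$ consecutive integers therefore differs from $d\mu_d$ by at most $e\mu_d$. Since $\sum_d\mu_d\leq\sum_k|\hat f_k|^2$, Lemma~\ref{lemma:variance} gives
\[
\Vart S_f=\sum_{d\geq1}d\mu_d+O(1)=\sum_{k=1}^{e-1}|\hat f_k|^2\,V\bigl(4\sqrt t\sin\tfrac{k\pi}{e}\bigr)+O(1),
\]
where we used $V(0)=0$. We conclude by Lemma~\ref{lemma:arcsine}.
\end{proof}

\subsection{Higher cumulants}

\begin{proposition}
\label{proposition:cumulants}
Let $g:\Z\to[-1,1]$ and $t\geq1$. For all $r\geq1$, the $r$-th cumulant $\kappa_r$ of $S_g$ under $\plt$ satisfies $|\kappa_r|\leq3\cdot2^{r+1}\,r!\,\sqrt t$.
\end{proposition}

\begin{proof}
By~\eqref{equation:durfee} we have $|S_g|\leq2\sqrt{|\lambda|}\leq s+|\lambda|/s$. So $\Phi(z)\coloneqq\Et\exp(zS_g)$ is entire, and for $|z|\leq1$,
\begin{equation}
\label{equation:laplace}
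|\Phi(z)|\leq\Et\exp\bigl(s+|\lambda|/s\bigr)=\exp\Bigl(s+s^2\bigl[\exp(1/s)-1\bigr]\Bigr)\leq\exp(3s).
\end{equation}

Next, $\Phi$ has no zero in the disc $|z|<\ln2$. Indeed, if $g$ has finite support, Theorem~\ref{theorem:det} with $h=\exp(zg)-1$ gives
\[
\Phi(z)=\exp\Bigl(-z\sum_{m<0}g(m)\Bigr)\det(1+hK),
\]
which is non-zero because $\lVert hK\rVert\leq\max|h|<1$. In general, the Laplace transforms associated with $g\ind_{[-R,R]}$ converge locally uniformly to $\Phi$ as $R\to+\infty$, by~\eqref{equation:durfee} and dominated convergence. As $\Phi(0)=1$, the claim follows from Hurwitz's theorem.

Hence $\log\Phi(z)=\sum_{r\geq1}\kappa_rz^r/r!$ converges for $|z|<\ln 2$. On the circle $z=\frac12\exp(\ic\theta)$, consider
\[
3s-\ln|\Phi(z)|=3s-\sum_{r\geq1}\frac{\kappa_r}{2^r\,r!}\cos r\theta.
\]
This function of $\theta$ is non-negative by~\eqref{equation:laplace}, so its Fourier coefficients are bounded in modulus by its mean $3s$. That is, $|\kappa_r|/(2^{r+1}r!)\leq3s$.
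\end{proof}

\section{Size of the core}
\label{section:size}

\subsection{Limit law for \texorpdfstring{$x$}{x}}

Let $C$ be the Hermitian $e\times e$ matrix that has the eigenvector $\bigl(\chi_{2k\pi/e}(i)\bigr)_{0\leq i<e}$ with eigenvalue $\frac{4}{\pi e}\sin\frac{k\pi}{e}$, for $0\leq k<e$. It is real, since conjugate eigenvectors have the same eigenvalue. The eigenvectors are orthogonal with squared norm $e$, so $\sum_{i,j}C_{ij}f(i)f(j)=\sigma^2(f)$.

\begin{theorem}
\label{theorem:vector}
Under $\plt$, as $t\to+\infty$, the vector $t^{-1/4}x$ converges in distribution to a centred Gaussian vector $Z$ with covariance matrix $C$, and each of its moments stays bounded.
\end{theorem}

\begin{proof}
Let $f$ be real and $e$-periodic. By Propositions~\ref{proposition:mean} and~\ref{proposition:variance}, the first two cumulants of $t^{-1/4}S_f$ tend to $0$ and $\sigma^2(f)$. By Proposition~\ref{proposition:cumulants}, applied to a multiple of $f$, the $r$-th one is $O(t^{1/2-r/4})$, which tends to $0$ for $r\geq3$. Thus $t^{-1/4}\sum_if(i)x_i$ converges to $\mathcal{N}\bigl(0,\sigma^2(f)\bigr)$ in moments, hence in distribution. The Cram\'er--Wold theorem completes the proof.
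\end{proof}

\subsection{Limit law for \texorpdfstring{$|\core|$}{the size of the core}}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Lemma~\ref{lemma:core} and Theorem~\ref{theorem:vector}, the variable $\frac{\pi}{4\sqrt t}|\core|$ converges in distribution to $\frac{\pi e}{8}\lVert Z\rVert^2$. Its moments of all orders stay bounded, so they converge as well. Expanding $Z$ in a real orthonormal eigenbasis of $C$, we get
\[
\frac{\pi e}{8}\lVert Z\rVert^2=\sum_{k=1}^{e-1}\sin\Bigl(\frac{k\pi}{e}\Bigr)\frac{N_k^2}{2},
\]
where the $N_k$ are independent standard Gaussian variables. Each $N_k^2/2$ has law $\Gamma(\frac12,1)$, so the $k$-th term has law $\Gamma\bigl(\frac12,\sin\frac{k\pi}{e}\bigr)$.
\end{proof}

\begin{remark}
For odd $q$ we have $\sum_{k=1}^{e-1}\sin\frac{qk\pi}{e}=\cot\frac{q\pi}{2e}$, by summing a geometric series. Therefore
\[
C_{ij}=\frac{4}{\pi e^2}\sum_{k=1}^{e-1}\sin\frac{k\pi}{e}\cos\frac{2k(j-i)\pi}{e}
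=\frac{2}{\pi e^2}\Bigl[\cot\bigl(j-i+\tfrac12\bigr)\tfrac\pi e-\cot\bigl(j-i-\tfrac12\bigr)\tfrac\pi e\Bigr],
\]
which is the form of the limit covariance given in~\cite{rostam}. The convergence of moments also recovers the estimates $\Et|\core|\sim\frac{2\sqrt t}{\pi}\cot\frac{\pi}{2e}$ and $\Vart|\core|\sim4et/\pi^2$ of that paper.
\end{remark}

\section{Non-Poissonised version}
\label{section:fixed}

We condition on $|\lambda|=n$ by Fourier inversion, a classical method for which we refer to~\cite{holst}. The next lemma will dominate the integrand.

\begin{lemma}
\label{lemma:domination}
For any $\varphi:\Z\to\R$ we have $\bigl|\Et\exp(\ic S_\varphi)\bigr|^2\leq\exp\bigl(-\Vart S_{\exp(\ic\varphi)}\bigr)$.
\end{lemma}

\begin{proof}
By~\eqref{equation:durfee} and dominated convergence, we may assume that $\varphi$ has finite support $I$. Let $h\coloneqq\exp(\ic\varphi)-1$, so that $h+\overline h=-|h|^2$ and $S_h=S_{\exp(\ic\varphi)}$. Let $B$ be the non-negative square root of the matrix $\bigl(K(m,l)\bigr)_{m,l\in I}$, and put $A\coloneqq1+BhB$. By Theorem~\ref{theorem:det} and the inequality $u\leq\exp(u-1)$,
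\[
\bigl|\Et\exp(\ic S_\varphi)\bigr|^2=\det(A^*A)\leq\exp\tr(A^*A-1).
\]
The trace equals $-\sum_m|h(m)|^2K(m,m)+\sum_{m,l}\overline{h(m)}h(l)K(m,l)^2$, which is $-\Vart S_h$ by~\eqref{equation:correlations}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fixed}]
Let $f$ be real and $e$-periodic. Take $t=n$ and consider the entire function
\[
\psi_n(y)\coloneqq\Et\exp\Bigl(\ic y\frac{|\lambda|-n}{\sqrt n}+\ic n^{-1/4}S_f\Bigr).
\]
Fourier inversion gives
\begin{equation}
\label{equation:inversion}
\exp(-n)\frac{n^n}{n!}\;\E_{\pl}\exp\bigl(\ic n^{-1/4}S_f\bigr)=\frac{1}{2\pi\sqrt n}\int_{-\pi\sqrt n}^{\pi\sqrt n}\psi_n(y)\,dy.
\end{equation}

We first find the limit of $\psi_n$. For $\tau\in\R$ put $t'\coloneqq n\exp(\tau/\sqrt n)$, so that $t'\sim n$. By the definition of $\plt$ and Theorem~\ref{theorem:vector},
\[
\psi_n(-\ic\tau)=\exp\bigl(t'-n-\tau\sqrt n\bigr)\,\E_{t'}\exp\bigl(\ic n^{-1/4}S_f\bigr)\longrightarrow\exp\Bigl(\frac{\tau^2-\sigma^2(f)}{2}\Bigr).
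\]
The factor $\exp(t'-n-\tau\sqrt n)$ bounds $|\psi_n|$ on the line $\operatorname{Im}y=-\tau$, so the $\psi_n$ are locally uniformly bounded. By Vitali's theorem, $\psi_n(y)\to\exp\bigl(-\frac12y^2-\frac12\sigma^2(f)\bigr)$ for every $y$.

Now let $y\in[-\pi\sqrt n,\pi\sqrt n]$. Put $\alpha\coloneqq y/\sqrt n$ and $\varphi(m)\coloneqq\alpha m+n^{-1/4}f(m)$, so that $|\psi_n(y)|=|\Et\exp(\ic S_\varphi)|$ by~\eqref{equation:sums}. With $g\coloneqq\exp(\ic\varphi)$ we have
\[
|\chi_\alpha(m)-\chi_\alpha(l)|\leq|g(m)-g(l)|+n^{-1/4}|f(m)-f(l)|.
\]
The first formula of Lemma~\ref{lemma:variance} then gives $\Vart S_g\geq\frac12\Vart S_{\chi_\alpha}-n^{-1/2}\Vart S_f$. The second formula and~\eqref{equation:graf} give $\Vart S_{\chi_\alpha}=V(\rho)$, where $\rho=4\sqrt n\,|\sin\frac\alpha2|\geq|y|$. By Lemma~\ref{lemma:arcsine} and Proposition~\ref{proposition:variance}, it follows that $\Vart S_g\geq|y|/8-O(1)$, uniformly in $n$ and $y$. Hence $|\psi_n(y)|=O\bigl(\exp(-|y|/16)\bigr)$ by Lemma~\ref{lemma:domination}.

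Dominated convergence and Stirling's formula in~\eqref{equation:inversion} now yield
\[
\E_{\pl}\exp\bigl(\ic n^{-1/4}S_f\bigr)\longrightarrow\exp\bigl(-\tfrac12\sigma^2(f)\bigr).
\]
As $f$ is arbitrary, $n^{-1/4}x$ converges in distribution to $Z$ under $\pl$. We conclude as in the proof of Theorem~\ref{theorem:main}.
\end{proof}

\appendix

\section{The determinantal structure}
\label{section:appendix}

We prove Theorem~\ref{theorem:det}. The argument combines the Cauchy--Binet formula, used as in Gessel's identity~\cite{gessel}, with a device of Tracy--Widom~\cite{tracy-widom}. If $\lambda$ has at most $N$ non-zero parts, the determinantal formula~\cite[\textsection3.11]{sagan} states that
\[
\frac{\#\Std(\lambda)}{|\lambda|!}=\det\left[\frac{1}{(\lambda_a-a+b)!}\right]_{1\leq a,b\leq N},
\]
with the convention $1/k!=0$ for $k<0$.

Write $w\coloneqq\exp(\ic\theta)$. Let $M$ be the matrix whose $N$ columns are the vectors $w^{-b}\exp(sw)$ of $\ell^2(\Z)$, for $1\leq b\leq N$. Its entries are $M(m,b)=s^{m+b}/(m+b)!$, so the rows with $m<-N$ vanish. The $N$-element subsets of $\Z_{\geq-N}$ are the sets $\{\lambda_a-a:a\leq N\}$ with $\lambda_{N+1}=0$. By the formula above, the corresponding minor of $M$ has square $\exp(t)\,\plt(\lambda)$.

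Take $N$ large enough that $I\subseteq\Z_{\geq-N}$. The Cauchy--Binet formula and the identity $\det(1+PQ)=\det(1+QP)$ give
\[
\Et\biggl[\,\prod_{m\in\D(\lambda)}\bigl(1+h(m)\bigr)\biggm|\lambda_{N+1}=0\biggr]
=\frac{\det\bigl(M^*(1+h)M\bigr)}{\det(M^*M)}=\det(1+hK_N),
\]
where $K_N\coloneqq M(M^*M)^{-1}M^*$ is the orthogonal projection onto the span of the columns of $M$.

Let $N\to+\infty$. The product is bounded, so the left-hand side tends to the unconditional expectation. The projections $K_N$ increase to the projection onto $\exp(sw)H$, where $H$ is the closed span of $w^{-1},w^{-2},\dots$ Multiplication by $\exp(s/w)$ and by $\exp(-s/w)$ both map $H$ into itself, so $\exp(-s/w)H=H$. Therefore
\[
\exp(sw)H=\exp(sw-s/w)H=\exp(2\ic s\sin\theta)H,
\]
which is the range of $K$. Thus $K_N(m,l)\to K(m,l)$ for all $m,l\in I$, and the theorem follows.\qed

\end{document}
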